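\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\providecommand{\ab}[1]{\vert #1\vert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{A second-order bound for the joints problem in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that $A=\binom{x}{n-1}$ lines in $\R^n$, $n\geq 3$, have at most $\binom{x}{n}-c_n\|x\|A$ joints, where $\|x\|$ is the distance from the real number $x$ to the nearest integer. For every $A$ this is best possible apart from the value of $c_n>0$. The bound comes from a stability theorem with linear error terms, and both hold over any field and for algebraic curves of total degree $A$. We also determine the collections of curves with exactly $\binom xn$ joints.
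\end{abstract}
\maketitle

\section{Introduction}
A joint of a collection of lines in $\R^n$ is a point that lies on $n$ of the lines with linearly independent directions. Guth and Katz \cite{GK} showed that $A$ lines in $\R^3$ have $O(A^{3/2})$ joints, and Quilodr\'an \cite{Q} and Kaplan, Sharir and Shustin \cite{KSS} obtained the bound $O(A^{n/(n-1)})$ in $\R^n$, together with a version for curves. The leading constant was found by Yu and Zhao \cite{YZ}. The best bound so far is due to Chao and Yu \cite{CY}: if $A=\binom{x}{n-1}$ with $x$ real, the number of joints is at most
\[
\binom xn=\frac{((n-1)!)^{1/(n-1)}}{n}A^{n/(n-1)}-\frac A2+o(A).
\]
They proved that equality holds only when $x$ is an integer and the lines are cut out by $x$ hyperplanes in general position. They also pointed out that their method gives no stability, and conjectured that the case of equality is the same for curves.

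We improve this bound for every $A$ for which $x$ is not an integer, and by the right amount up to a constant factor: the maximum number of joints is $\binom xn-\Theta(\|x\|A)$. For most $A$ the saving has the size of the second term above. The reason is that the joints of a nearly extremal collection are essentially the $n$-fold points of one hypersurface. Its degree is an integer, and we show that it is very close to $x$. The argument applies to curves, and it also proves the conjecture of Chao and Yu.

Our starting point is the weighted polynomial method of \cite{YZ} and \cite{CY}, which builds on work of Zhang \cite{Z}. In particular, the polytopes and weights in Lemma \ref{weights} follow the approach of \cite{CY}. The new step is to study the common factor of all the polynomials that vanish to high order at the joints. Here we borrow two ideas from the theory of linear series: differentiation forces the multiplicity of a base component to grow (Ein, K\"uchle and Lazarsfeld \cite{EKL}, Nakamaye \cite{N}), and base components can be detected by counting restrictions of sections \cite{ELMNP}.

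We do not find the best constant. Adding part of one more hyperplane to the extremal example, as in the Kruskal--Katona theorem, gives $\binom xn-(\theta-\theta^{(n-1)/(n-2)}+o(1))A$ joints, where $\theta$ is the fractional part of $x$. Our result shows that the coefficient $\theta-\theta^{(n-1)/(n-2)}$ is correct up to a factor depending only on $n$, but not that it is exact.

\section{The main result}

Let $n\geq3$, let $\F$ be any field, and let $L$ be a collection of $A\geq1$ lines in $\F^n$ with set of joints $J$. Define the real numbers $x\geq n-1$ and $\Delta$ by
\[
A=\binom{x}{n-1},\qquad \ab J=\binom xn-\Delta .
\]

{\bf Notation.} Constants implied by $\lesssim$, $\gtrsim$, $O$ and $\Theta$ depend on $n$ alone, unless a subscript says otherwise. We write $\|x\|$ for the distance from $x$ to $\Z$, $s_+=\max(s,0)$, $\one=(1,\dots,1)$, and $\ab a=a_1+\dots+a_n$ for a vector $a$. The multiplicity of a nonzero polynomial $f$ at a point $p$ is $\mu_p(f)$. Its multiplicity along a line or an irreducible curve $\gamma$ is $\mu_\gamma(f)=\min_{p\in\gamma}\mu_p(f)$, where points and polynomials are taken over the algebraic closure of $\F$. Both multiplicities are additive on products.

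\begin{teo}
\label{main}
There are constants $c_n,C_n>0$ such that every collection of $A=\binom x{n-1}$ lines in $\F^n$ satisfies
\[
\ab J\leq\binom xn-c_n\|x\|A .
\]
If $\F$ is infinite, then for every $A$ there are $A$ lines with $\ab J\geq\binom xn-C_n\|x\|A$.
\end{teo}

It is a consequence of the following stability theorem.

\begin{teo}
\label{stab}
There is a nonzero squarefree polynomial $F$ such that
\begin{itemize}
\item[(i)] $\ab{\deg F-x}\lesssim\Delta/A$,
\item[(ii)] $\mu_p(F)=n$ for all but $O(\Delta)$ of the joints $p$,
\item[(iii)] $\mu_\ell(F)=n-1$ for all but $O(\Delta/x)$ of the lines $\ell\in L$.
\end{itemize}
\end{teo}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\deg F$ is an integer, (i) gives $\Delta\gtrsim\|x\|A$. For the converse let $m$ be an integer nearest to $x$. The $\binom m{n-1}$ lines cut out by $m$ hyperplanes in general position have $\binom mn=\binom xn+O(\|x\|A)$ joints. To reach exactly $A$ lines we add or delete $O(\|x\|A/x)$ lines, and each deletion destroys at most $m$ joints.
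\end{proof}

\section{The case of algebraic curves}

We prove Theorem \ref{stab} directly for curves. From now on $\F$ is algebraically closed, which is no loss of generality. Let $\mathcal C$ be a finite collection of irreducible curves in $\F^n$, let $e_\gamma$ be the degree of $\gamma$, and put $A=\sum_{\gamma\in\mathcal C}e_\gamma$. A joint is a smooth point of each of $n$ curves of $\mathcal C$ whose tangent directions there are linearly independent. We define $J$, $x$ and $\Delta$ as before.

We use two results of Chao and Yu. The first \cite[Theorem 1.4]{CY} is that
\begin{equation}
\label{cy}
\ab J\leq\binom xn=\frac{x-n+1}{n}\,A .
\end{equation}
The second \cite[Theorem 1.3]{CY} is Theorem \ref{equal} below in the case where all the curves are lines.

\begin{teo}
\label{curves}
Theorem \ref{stab} holds for $\mathcal C$, with the exceptional curves in {\rm(iii)} counted by total degree. Consequently $\ab J\leq\binom xn-c_n\|x\|A$.
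\end{teo}

\begin{teo}
\label{equal}
If $J\neq\emptyset$ and $\Delta=0$, then $x$ is an integer and $\mathcal C$ consists of the $(n-1)$-wise intersections of $x$ hyperplanes in general position.
\end{teo}

The rest of this section contains the lemmas common to both proofs. In them $J$ may be any nonempty set of joints. For each $p\in J$ we fix curves $\gamma_1,\dots,\gamma_n$ that form a joint at $p$, and we write $p\sim\gamma$ if $\gamma$ is one of these. Let $N_\gamma$ be the number of $p\sim\gamma$. Taylor expansions at $p$ are taken in affine coordinates $z_1,\dots,z_n$ whose axes are the tangent lines of $\gamma_1,\dots,\gamma_n$, and the initial form is the nonzero homogeneous part of least degree. Higher derivatives are Hasse derivatives (see \cite{DKSS}). For $p\sim\gamma$ we call
\[
j_{p,\gamma}(f)=\mu_p(f)-\mu_\gamma(f)\geq0
\]
a jump of $f$.

\begin{lemma}
\label{jump}
Let $f$ be a nonzero polynomial.
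\begin{itemize}
\item[(a)] For each $\gamma$ we have $\sum_{p\sim\gamma}j_{p,\gamma}(f)\leq e_\gamma(\deg f-\mu_\gamma(f))$.
\item[(b)] Each monomial $z^a$ of the initial form of $f$ at $p$ has $a_i\leq j_{p,\gamma_i}(f)$ for all $i$. In particular $\mu_p(f)\leq\sum_ij_{p,\gamma_i}(f)$.
\item[(c)] $\sum_{p\in J}\mu_p(f)\leq\sum_\gamma e_\gamma(\deg f-\mu_\gamma(f))\leq A\deg f$.
\end{itemize}
\end{lemma}
\begin{proof}
Some derivative of $f$ of order $\mu_\gamma(f)$ does not vanish identically on $\gamma$. It has multiplicity at least $j_{p,\gamma}(f)$ at $p$, so (a) is B\'ezout's theorem. For (b), write $\gamma_1$ formally near $p$ as $z'=g(z_1)$, where $z'=(z_2,\dots,z_n)$ and $g$ vanishes to second order. The series $f(z_1,z'+g(z_1))$ has the same initial form as $f$, and all its terms have degree at least $\mu_{\gamma_1}(f)$ in $z'$. Thus $\ab a-a_1\geq\mu_{\gamma_1}(f)$, and similarly for the other indices. Part (c) follows from (a) and (b).
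\end{proof}

We also need this inside a hypersurface.

\begin{lemma}
\label{inside}
Let $X$ be an irreducible polynomial of degree at most $d$ that does not divide the polynomial $h$. For a smooth point $p$ of $\Sigma=\{X=0\}$ let $\nu_p$ be the order of vanishing of $h|_\Sigma$ at $p$. For a curve $\gamma\subset\Sigma$ that contains such points let $\nu_\gamma$ be the minimum of $\nu_p$ over them. Then, summing over any finite set of these points,
\[
\sum_p(\nu_p-\nu_\gamma)\leq e_\gamma(\deg h+2d\nu_\gamma).
\]
If $\gamma_1,\dots,\gamma_{n-1}\subset\Sigma$ are smooth with independent tangents at a smooth point $p$ of $\Sigma$, then $\nu_p\leq\sum_{i<n}(\nu_p-\nu_{\gamma_i})$.
\end{lemma}
\begin{proof}
Choose coordinates in which $Y=\partial X/\partial z_n$ is nonzero at the given points and at a point of $\gamma$ where the minimum is attained. Where $Y\neq0$, the functions $z'=(z_1,\dots,z_{n-1})$ are local coordinates on $\Sigma$. For $z\in\Sigma$ solve $X(z'+v,z_n+w)=0$ by a power series $w=\sum_{a\neq0}w_av^a$. By induction on $\ab a$, the function $Y^{2\ab a-1}w_a$ is a polynomial of degree $2\ab a-1$ in the derivatives of $X$. Hence the coefficient of $v^a$ in $h(z'+v,z_n+w)$, which is the $a$-th derivative of $h|_\Sigma$, equals $h_a/Y^{2\ab a}$ for a polynomial $h_a$ of degree at most $\deg h+2d\ab a$. For some $a$ with $\ab a=\nu_\gamma$ the polynomial $h_a$ is not identically zero on $\gamma$, and its restriction to $\gamma$ vanishes to order at least $\nu_p-\nu_\gamma$ at $p$. B\'ezout's theorem gives the first claim. The second is proved like Lemma \ref{jump}(b), in local coordinates on $\Sigma$.
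\end{proof}

For $b\in[0,1]^n$ let
\[
K(b)=\{a\in\R^n_{\geq0}:\ \ab a\leq1,\ (1-b_i)a_i\leq b_i(1-\ab a)\text{ for all }i\}
\]
and $\phi(b)=n!\operatorname{vol}K(b)$. With $c_i=b_i/(1-b_i)\in[0,\infty]$, the substitution $u=a/(1-\ab a)$ gives
\begin{equation}
\label{phi}
\phi(b)=\int_{\prod_i[0,c_i]}\frac{n!\,du}{(1+\ab u)^{n+1}}=\int_0^\infty e^{-s}\prod_i(1-e^{-c_is})\,ds .
\end{equation}
So $\phi$ is continuous, symmetric and nondecreasing. Evaluating a beta integral, we find $\phi(\one/k)=\binom{k+n-1}{n}^{-1}$ for real $k>1$.

\begin{lemma}
\label{weights}
There are numbers $b_{p,\gamma}\in[0,1]$, for $p\sim\gamma$, such that $\sum_{p\sim\gamma}b_{p,\gamma}\leq e_\gamma$ for every $\gamma$, and $b_p=(b_{p,\gamma_1},\dots,b_{p,\gamma_n})$ satisfies $\phi(b_p)\geq1/\ab J$ for every $p$.
\end{lemma}
\begin{proof}
For a nonzero $w\in\R_{\geq0}^J$ and $\tau\geq0$ put
\[
w^\tau_\gamma=\inf\Big\{s>\tau:\sum_{p\sim\gamma}(1-s/w_p)_+\leq e_\gamma\Big\},\qquad b^\tau_{p,\gamma}(w)=(1-w_\gamma^\tau/w_p)_+,
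\]
where terms with $w_p=0$ are read as $0$. Then $\sum_{p\sim\gamma}b^\tau_{p,\gamma}(w)\leq e_\gamma$. We claim that
\begin{equation}
\label{total}
\sum_p\phi(b_p^0(w))\geq1 .
\end{equation}
Let $f\neq0$ have degree less than $D$, and choose $p$ maximizing $\Lambda=w_p(D-\mu_p(f))$. Given $\gamma$ with $p\sim\gamma$, put $B=D-\mu_\gamma(f)$ and $s=\Lambda/B$. Then $j_{p',\gamma}(f)\geq B(1-s/w_{p'})_+$ for all $p'\sim\gamma$, with equality for $p'=p$. Lemma \ref{jump}(a) gives $s\geq w_\gamma^0$, so
\[
j_{p,\gamma}(f)\leq b^0_{p,\gamma}(w)B=b^0_{p,\gamma}(w)\big(D-\mu_p(f)+j_{p,\gamma}(f)\big).
\]
By Lemma \ref{jump}(b) the exponents of the initial form of $f$ at $p$ lie in $DK(b_p^0(w))$. Hence a polynomial of degree less than $D$ is determined by its Taylor coefficients at all $p\in J$ with exponents in $DK(b^0_p(w))$. Comparing dimensions as $D\to\infty$ proves \eqref{total}.

Now take $R$ large and $\tau=R^{-\ab J}/\ab J$. The functions $b_p^\tau$ are continuous on the simplex $\sum_pw_p=1$. For $w$ in this simplex there is, by pigeonhole, an $s\geq\tau$ with $Rs\leq1/\ab J$ such that no $w_p$ lies in $(s,Rs)$. Let $w'\neq0$ be obtained by replacing the entries $w_p\leq s$ by $0$. Then $w^\tau_\gamma\leq\max((w')^0_\gamma,s)$, so $b^\tau_{p,\gamma}(w)\geq b^0_{p,\gamma}(w')-1/R$. By \eqref{total} the closed sets
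\[
\{w:\phi(b^\tau_p(w))\geq1/\ab J-\varepsilon_R\},\qquad p\in J,
\]
cover the simplex, for some $\varepsilon_R$ that tends to $0$ as $R\to\infty$. The set indexed by $p$ misses the face $w_p=0$. By the Knaster--Kuratowski--Mazurkiewicz lemma the sets have a common point $w$. Any limit point of $b^\tau(w)$ as $R\to\infty$ has the required properties.
\end{proof}

For real $D$ and $\alpha$ let $V(D,\alpha)$ be the space of polynomials of degree at most $D$ with multiplicity at least $\alpha$ at every point of $J$. With $D$ fixed, we say that a pair $(p,a)$ \emph{occurs} if $z^a$ appears in the expansion at $p$ of some $f\in V(D,\ab a)$.

\begin{lemma}
\label{occur}
Suppose that $b_\gamma=e_\gamma/N_\gamma<1$ for all $\gamma$. If $0\neq f\in V(D,\alpha)$, then $u=\alpha-\mu_\gamma(f)$ satisfies
\begin{equation}
\label{u}
(1-b_\gamma)u\leq b_\gamma(D-\alpha).
\end{equation}
If $(p,a)$ occurs, then $a$ lies in $S_p=\Z^n\cap DK(b_{\gamma_1},\dots,b_{\gamma_n})$. The dimension of $V(D,\alpha)$ is at most the number of occurring pairs with $\ab a\geq\alpha$, and its codimension in $V(D,0)$ is at most the number with $\ab a<\alpha$.
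\end{lemma}
\begin{proof}
Lemma \ref{jump}(a) gives $N_\gamma u\leq e_\gamma(D-\alpha+u)$, which is \eqref{u}. The second claim then follows from Lemma \ref{jump}(b). For the last, note that for an integer $i$ an element of $V(D,i)/V(D,i+1)$ is determined by its Taylor coefficients of order $i$ at the points of $J$.
\end{proof}

The next lemma produces the hypersurface.

\begin{lemma}
\label{fixed}
Let $s,B>0$, $0<\lambda_0<\lambda<n$ and $0<\eta<n-\lambda$. Suppose that for all large real $q$ and all $\alpha\in[\lambda_0q,nq]$,
\begin{equation}
\label{hyp}
\big|\dim V(sq,\alpha)-B(nq-\alpha)^n\big|\leq\tfrac12B\eta^nq^n .
\end{equation}
Let $F$ be the product of the distinct irreducible polynomials that divide every element of $\bigcup_{q>0}V(sq,\lambda q)$. Then for large $q$ there is a nonzero $f=f_0f_1\in V(sq,(n-\eta)q)$ such that $f_0$ divides a power of $F$ and $\deg f_1\lesssim_{\lambda-\lambda_0}\eta Bs^{1-n}q$.
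\end{lemma}
\begin{proof}
By \eqref{hyp} the space $V(sq,(n-\eta)q)$ has a nonzero element $f$. In particular $F$ is a finite product. Let $f_1$ be the largest factor of $f$ coprime to $F$, and assume that it is not constant. Each irreducible factor of $f_1$ fails to divide some nonconstant $h$ with $\mu_p(h)\geq\lambda\deg h/s$ on $J$. Raise these polynomials to powers of a common degree, and take a generic linear combination and then its powers. This gives, for arbitrarily large $Q$, an element $h\in V(sQ,\lambda Q)$ coprime to $f_1$.

Put $\rho=(\lambda-\lambda_0)/2n$, $r=\lfloor\rho Q/q\rfloor$, and
\begin{align*}
W&=V\big(s(1+\rho)Q,\ \lambda Q\big),\\
W'&=V\big(s(1+\rho)Q-srq,\ \lambda Q-(n-\eta)rq\big).
\end{align*}
Then $f^rW'\subset W$. For large $Q$, \eqref{hyp} applies to both spaces, and the two values of ``$nq-\alpha$'' differ by $\eta rq\leq\eta Q$. So $\dim(W/f^rW')\lesssim\eta BQ^n$.

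Multiplication by $h$ maps the space $U$ of polynomials of degree at most $\rho sQ$ into $W$, and $hg\in f^rW'$ only if $f_1^r$ divides $g$. Since $r\deg f_1\leq\rho sQ$, the multiples of $f_1^r$ have codimension $\gtrsim r(\deg f_1)(\rho sQ)^{n-1}$ in $U$. This is therefore a lower bound for $\dim(W/f^rW')$, and the lemma follows.
\end{proof}

\section{The proof of Theorems \ref{stab} and \ref{curves}}

If $\Delta\gtrsim x^n$ we may take $F=1$. If $x$ is bounded there are finitely many values of $A$, so either $\Delta\gtrsim x^n$ or $\Delta=0$. In the latter case either $\mathcal C$ is a single line or Theorem \ref{equal} applies, and $F$ can be taken to be a product of $x$ linear factors. (The proof of Theorem \ref{equal} does not use this section.) So we assume that $x$ is large and $\Delta/x^n$ is small, in terms of $n$.

Let $\kappa=x-n+1$. As long as some curve has $N_\gamma<\kappa e_\gamma/2n$, delete it together with the joints $p\sim\gamma$. If the deleted curves have total degree $R$ and $J'$ is the set of remaining joints, then by \eqref{cy}
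\[
\frac{\kappa A}{n}-\Delta-\frac{\kappa R}{2n}\leq\ab{J'}\leq\frac{\kappa(A-R)}n .
\]
Hence $\kappa R\leq2n\Delta$, at most $\Delta$ joints are lost, and $\kappa(A-R)-n\ab{J'}\leq n\Delta$. From now on $\mathcal C$, $A$ and $J$ refer to what remains. Define $k>1$ and $E$ by
\[
\ab J=\binom{k+n-1}n,\qquad E=kA-n\ab J .
\]
By \eqref{cy} we have $k\leq\kappa$ and $E\geq0$, and we have just seen that $(\kappa-k)A+E\leq n\Delta$. It is therefore enough to prove (i)--(iii) with $k+n-1$ in place of $x$ and $E$ in place of $\Delta$.

The quantity $\varepsilon=1/k+(E/\ab J)^{1/2}$ may be assumed as small as we please in terms of $n$. Both $\ab J$ and $kA$ are $\Theta(k^n)$. Put $t_\gamma=kb_\gamma=ke_\gamma/N_\gamma$, so that
\begin{equation}
\label{t}
t_\gamma\leq2n,\qquad\sum_\gamma N_\gamma(t_\gamma-1)=E .
\end{equation}
By the first formula in \eqref{phi}, the symmetric function $\Phi(t)=\phi(t/k)/\phi(\one/k)=\ab J\phi(t/k)$ tends to $t_1\cdots t_n$ in $C^2([0,2n]^n)$ as $k\to\infty$. In particular $\nabla\Phi(\one)=c\one$ with $c$ close to $1$.

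\begin{lemma}
\label{regular}
$\sum_\gamma N_\gamma(t_\gamma-1)^2\lesssim E$.
\end{lemma}
\begin{proof}
The function $\psi(s)=s^2/(1+\ab s)$ is convex and $1$-Lipschitz. We claim that if $t\in[0,k]^n$ and $\Phi(t)\geq1$, then $\sum_i(t_i-1)\gtrsim\sum_i\psi(t_i-1)$. This is clear if $\ab t\geq2n$. Otherwise $t_1\cdots t_n\geq1/2$, so $t$ lies in a fixed compact cube inside $(0,2n]^n$. On this cube $\log\Phi$ is uniformly strictly concave, and the claim follows from Taylor's formula at $\one$.

Apply the claim to the vectors $kb_p$ from Lemma \ref{weights}. Writing $r_\gamma=k(e_\gamma-\sum_{p\sim\gamma}b_{p,\gamma})\geq0$, we get
\[
E=\sum_\gamma\Big(r_\gamma+\sum_{p\sim\gamma}(kb_{p,\gamma}-1)\Big)\gtrsim\sum_\gamma\Big(r_\gamma+\sum_{p\sim\gamma}\psi(kb_{p,\gamma}-1)\Big).
\]
By Jensen's inequality and the Lipschitz bound, the right side is at least $\sum_\gamma N_\gamma\psi(t_\gamma-1)$. Now use $t_\gamma\leq2n$.
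\end{proof}

Fix $\delta=1/(100n)$. Call a curve \emph{good} if $\ab{t_\gamma-1}\leq\delta$, and a joint good if its $n$ curves are. By Lemma \ref{regular}, the sum of $N_\gamma$ over the other curves is $O(E)$. Below we take $D=kq$, and $o(q^n)$ refers to $q\to\infty$ with the configuration fixed. For a good curve, \eqref{u} gives
\begin{equation}
\label{ugood}
\alpha-\mu_\gamma(f)\leq(1+2\delta)q\qquad\text{if }0\neq f\in V(kq,\alpha),\ \alpha\geq0 .
\end{equation}

\begin{lemma}
\label{dimension}
The number of pairs $(p,a)$ with $a\in S_p$ that do not occur is at most $O(Eq^n)+o(q^n)$. For large $q$ and $(n-1)q\leq\alpha\leq nq$,
\[
\dim V(kq,\alpha)=\frac{\ab J}{n!}\big((nq-\alpha)^n+O(\varepsilon q^n)\big).
\]
\end{lemma}
\begin{proof}
Let $t_p=(t_{\gamma_1},\dots,t_{\gamma_n})$. Taylor's formula, \eqref{t} and Lemma \ref{regular} give $\sum_p\Phi(t_p)\leq\ab J+O(E)$. Thus $\sum_p\ab{S_p}\leq\dim V(kq,0)+O(Eq^n)+o(q^n)$. By Lemma \ref{occur} this proves the first claim, and shows that up to the same error $\dim V(kq,\alpha)$ is the number of pairs with $a\in S_p$ and $\ab a\geq\alpha$.

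The symmetric difference of $kK(t_p/k)$ and $[0,1]^n$ has volume $O(1/k+\sum_i\ab{t_{\gamma_i}-1})$. By Lemma \ref{regular} and Cauchy--Schwarz this is $O(\varepsilon)$ on average over $p$. Finally, the part of $[0,q]^n$ where $\ab a\geq\alpha$ has volume $(nq-\alpha)^n/n!$.
\end{proof}

We can thus apply Lemma \ref{fixed} with $s=k$, $B=\ab J/n!$, $\lambda_0=n-1$, $\lambda=n-0.9$ and $\eta=C\varepsilon^{1/n}$, where $C\geq1$ depends only on $n$. This defines $F$. Let $M=\deg F$ and $\sigma=\lceil0.8q\rceil$. Then
\begin{equation}
\label{divides}
F^\sigma\text{ divides every }f\in V(kq,(n-0.1)q).
\end{equation}
Indeed, suppose that an irreducible factor $X$ of $F$ divides $f$ exactly $r<0.8q$ times. Then $f$ has multiplicity $r$ at a general zero of $X$, so some derivative of $f$ of order $r$ is not divisible by $X$. This derivative lies in $V(kq,\lambda q)$, contrary to the definition of $F$. As the space in \eqref{divides} is nonzero for large $q$, we also get $M\leq5k/4$.

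The next lemma bounds $M$ much more precisely. Write $j_{p,\gamma}=j_{p,\gamma}(F)$ and $\xi_p=\sum_i(j_{p,\gamma_i}-1)_+$. By Lemma \ref{jump}(b),
\begin{equation}
\label{xi}
\mu_p(F)\leq n+\xi_p,\qquad\mu_\gamma(F)\leq n-1+\xi_p\quad\text{for }p\sim\gamma .
\end{equation}

\begin{lemma}
\label{upper}
$\sum_p\xi_p\lesssim E$ and $M\leq k+n-1+O(E/A)$.
\end{lemma}
\begin{proof}
Let
\[
\omega_\gamma=e_\gamma(M-\mu_\gamma(F))-\sum_{p\sim\gamma}\min(j_{p,\gamma},3/2).
\]
Jumps are integers, so Lemma \ref{jump}(a) gives $\omega_\gamma\geq\frac12\sum_{p\sim\gamma}(j_{p,\gamma}-1)_+$. Also $\omega_\gamma\leq Me_\gamma\lesssim N_\gamma$. We will show that $\sum_\gamma\omega_\gamma\lesssim E$.

Let $\alpha\geq(n-0.1)q$ and $0\neq f\in V(D,\alpha)$, and write $f=F^\sigma g$. Let $\gamma$ be good and $u=\alpha-\mu_\gamma(f)$. By \eqref{ugood} we have $u\leq3\sigma/2$, so for $p\sim\gamma$
\[
j_{p,\gamma}(g)\geq(u-\sigma j_{p,\gamma})_+\geq u-\sigma\min(j_{p,\gamma},3/2).
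\]
Lemma \ref{jump}(a) for $g$ now gives $N_\gamma u\leq e_\gamma(D-\alpha+u)-\sigma\omega_\gamma$, which improves on \eqref{u}. By Lemma \ref{jump}(b), if $p$ is good, $\ab a\geq(n-0.1)q$ and $(p,a)$ occurs, then for each $i$
\begin{equation}
\label{better}
a_i\leq T_i-\frac{\sigma\omega_{\gamma_i}}{N_{\gamma_i}},\qquad\text{where }T_i=b_{\gamma_i}\Big(D-\sum_{l\neq i}a_l\Big).
\end{equation}
Membership in $S_p$ requires only $a_i\leq T_i$ for each $i$.

Fix a good $p$ and an index $i$. Consider the integer vectors with $(1-5\delta)q\leq a_l\leq(1-3\delta)q$ for $l\neq i$ and $(1-5\delta)q\leq a_i\leq T_i$. As $k$ is large, all of $T_1,\dots,T_n$ are then at least $(1-2\delta)q$. So these vectors lie in $S_p$, and they satisfy $\ab a\geq(n-0.1)q$. Up to an error $o(q^n)$, the number of them that violate \eqref{better} is $\gtrsim q^n\omega_{\gamma_i}/N_{\gamma_i}$. Letting $q\to\infty$ in Lemma \ref{dimension}, we find that the sum of $\sum_i\omega_{\gamma_i}/N_{\gamma_i}$ over the good joints is $O(E)$. Each of the $O(E)$ other joints contributes $O(1)$. Hence $\sum_\gamma\omega_\gamma\lesssim E$, and so $\sum_p\xi_p\lesssim E$.

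Averaging \eqref{xi} over $p\sim\gamma$ gives $\sum_\gamma e_\gamma\mu_\gamma(F)\leq(n-1)A+O(E)$. Therefore
\[
(M-n+1)A\leq\sum_\gamma\omega_\gamma+\sum_p(n+\xi_p)+O(E)\leq kA+O(E).\qedhere
\]
\end{proof}

It remains to show that $F$ has enough factors. Let $\mathcal B$ be the set of curves with $\mu_\gamma(F)\leq n-2$, and let $A_0$ be their total degree.

\begin{lemma}
\label{lower}
$kA_0\lesssim E$.
\end{lemma}
\begin{proof}
We first prove the weaker bound $A_0\lesssim\eta A$. Take $f=f_0f_1$ from Lemma \ref{fixed}, so that $\deg f_1\lesssim\eta kq$, and put $\alpha=(n-\eta)q$. By Lemma \ref{jump}(c),
\[
\sum_p(\mu_p(f)-\alpha)\leq(E+\eta\ab J)q\lesssim\eta q\ab J,\qquad\sum_p\mu_p(f_1)\lesssim\eta q\ab J .
\]
So all but $O(\eta\ab J)$ joints are good and satisfy $\mu_p(f)\leq\alpha+\delta q$ and $\mu_p(f_1)\leq\delta q$. At such a joint the jumps of $f$ are at most $(1+3\delta)q$, by \eqref{ugood}. By Lemma \ref{jump}(b), every exponent in every monomial of the initial form of $f$ is at least $\alpha-(n-1)(1+3\delta)q>q/2$. Each $z_i$ must then divide the initial form of $f_0$, and hence that of $F$. So $\mu_p(F)\geq n$, and if one of the curves of $p$ is in $\mathcal B$ then $\xi_p\geq1$. With Lemma \ref{upper} this gives $kA_0\leq2n\sum_{\gamma\in\mathcal B}N_\gamma\lesssim\eta\ab J$, as claimed.

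Suppose now that $kA_0>C'E$, with $C'$ large in terms of $n$. By counting parameters there is a nonzero squarefree polynomial $Z_0$ that vanishes on the curves of $\mathcal B$ and has degree $d\lesssim A_0^{1/(n-1)}\lesssim\eta^{1/(n-1)}k$. As long as $Z_i$ is not constant, it has a nonzero first partial derivative, being squarefree; let $Z_{i+1}$ be the squarefree part of one. Singular points of $\{Z_i=0\}$ are zeros of $Z_{i+1}$. So for each zero $p$ of $Z_0$ there is a least $i$ such that $p$ is a smooth point of $\{Z_i=0\}$, and we let $X(p)$ be the irreducible factor of this $Z_i$ that vanishes at $p$. For $\gamma\in\mathcal B$ consider the least index $i$ that arises from a point of $\gamma$. Then $\gamma$ lies in $\{Z_i=0\}$ and contains at most $de_\gamma$ of its singular points. Thus $X(p)$ takes the same value $X(\gamma)$ at all but $de_\gamma$ points of $\gamma$.

We have $\sum_{\gamma\in\mathcal B}N_\gamma\geq(1-\delta)kA_0-O(E)$. Among the joints that have a curve in $\mathcal B$, discard
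\begin{itemize}
\item those with $\xi_p>0$, of which there are $O(E)$;
\item those with all $n$ curves in $\mathcal B$, of which there are $O(A_0^{n/(n-1)})$ by \eqref{cy};
\item those with $X(p)\neq X(\gamma)$ for one of their curves $\gamma\in\mathcal B$, of which there are at most $dA_0$.
\end{itemize}
Let $P$ be the set of the remaining ones. At $p\in P$ all jumps of $F$ are at most $1$, one curve is in $\mathcal B$ and one is not. So $\mu_p(F)=n-1$, and the curves outside $\mathcal B$ have jump $0$. The jumps add up to at least $n-1$, so exactly one curve, say $\gamma_n$, is outside $\mathcal B$, and
\begin{equation}
\label{nojump}
j_{p,\gamma_n}(F)=0 .
\end{equation}
As $C'$ is large and $\eta$ is small, $(n-1)\ab P\geq(1-2\delta)kA_0$.

Partition $P$ and $\mathcal B$ according to the value of $X(\cdot)$. For some irreducible $X$, the joints $P_X$ and the curves of its class, of total degree $A_X>0$, satisfy $(n-1)\ab{P_X}\geq(1-2\delta)kA_X$. Within this class, repeatedly delete any curve with fewer than $\delta ke_\gamma/n$ remaining joints, together with these joints. We are left with a set $\mathcal B'$ of curves and a set $P'$ of joints such that $(n-1)\ab{P'}\geq(1-3\delta)kA_X$.

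We claim that $X$ divides $F$. Otherwise $X$ fails to divide some $h\in V(kq,\lambda q)$, for some $q>0$. In the notation of Lemma \ref{inside} let $T=\sum_{p\in P'}\nu_p\geq\lambda q\ab{P'}$. Each $\gamma\in\mathcal B'$ has $e_\gamma\nu_\gamma\leq\frac n{\delta k}\sum_{p\in P',\,p\sim\gamma}\nu_p$, so that lemma gives
\[
T\leq\sum_{\gamma\in\mathcal B'}e_\gamma(kq+2d\nu_\gamma)\leq kqA_X+\frac{2n^2d}{\delta k}\,T\leq kqA_X+\delta T .
\]
It follows that $(1-\delta)(1-3\delta)(n-0.9)\leq n-1$, which is false. This proves the claim.

Finally take any $p\in P'$. The hypersurface $\{X=0\}$ is smooth at $p$ and contains $\gamma_1,\dots,\gamma_{n-1}$, so it does not contain $\gamma_n$. Hence $j_{p,\gamma_n}(F)\geq j_{p,\gamma_n}(X)=1$, which contradicts \eqref{nojump}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{stab} and \ref{curves}]
By Lemmas \ref{regular} and \ref{lower}, $\sum_{\gamma\in\mathcal B}N_\gamma\lesssim kA_0+E\lesssim E$. Together with Lemma \ref{upper}, this shows that all but $O(E)$ joints have $\xi_p=0$ and no curve in $\mathcal B$. At such a joint, \eqref{xi} gives $\mu_{\gamma_i}(F)=n-1$ for all $i$ and $\mu_p(F)\leq n$. By Lemma \ref{jump}(b) the jumps are not all zero, so $\mu_p(F)=n$. This is (ii).

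A curve with $\mu_\gamma(F)\neq n-1$ has only exceptional joints, and $ke_\gamma\leq2nN_\gamma$. This gives (iii). Summing Lemma \ref{jump}(a) over the other curves, we get $(M-n+1)A\geq n\ab J-O(E)=kA-O(E)$. With Lemma \ref{upper} this is (i).
\end{proof}

\section{The proof of Theorem \ref{equal}}

Here $x$ need not be large, so we need an exact substitute for Lemma \ref{regular}.

\begin{lemma}
\label{smoothing}
Let $k\geq2$. On the set of $b\in[0,1]^n$ with $\ab b\leq n/k$, the function $\phi$ attains its maximum only at $\one/k$.
\end{lemma}
\begin{proof}
By \eqref{phi} a maximizer $b$ has positive entries and $\ab b=n/k$. Suppose that $b_1<b_2$. Fix $a_3,\dots,a_n>0$. After division by $1-a_3-\dots-a_n$, a nonempty section of $K(b)$ is given by $0\leq a_i$, $(1-b_i)a_i\leq b_i(1-a_1-a_2)$ for $i=1,2$, and $a_1+a_2\leq S$, where $S\leq1$ does not depend on $b_1,b_2$. On the line $a_1+a_2=s\leq S$, the admissible $a_1$ form an interval whose length is the positive part of the concave function
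\[
s-\frac{(s-b_1)_+}{1-b_1}-\frac{(s-b_2)_+}{1-b_2},
\]
where $0/0=0$. So the area of the rescaled section is
\[
\max_{0\leq s\leq S}\Big(\frac{s^2}2-g_s(b_1)-g_s(b_2)\Big),\qquad g_s(v)=\frac{(s-v)_+^2}{2(1-v)} .
\]
The function $g_s$ is convex on $[0,1]$, and strictly convex on $[0,s]$ if $s<1$. Hence replacing $b_1$ and $b_2$ by their mean decreases no section, and it increases those for which the maximum is attained at some $s\in(b_1,1)$. This is the case for all small $a_3,\dots,a_n$. Indeed $S>b_1$ then, and since $\ab b<n-1$, either $b_2<1$ and the concave function is negative at $1$, or $b_l<1$ for some $l\geq3$ and $S<1$. This contradicts the maximality of $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equal}]
The number $x=n-1+n\ab J/A$ is a rational root of the monic integer polynomial $x(x-1)\cdots(x-n+2)-(n-1)!A$. So it is an integer $m\geq n$. Put $k=m-n+1$, so that $kA=n\ab J$. By \cite[Theorem 1.3]{CY} it suffices to show that all the curves are lines. If $k=1$ there are at least $n$ curves of total degree $n$, and we are done. Let $k\geq2$.

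The vectors $b_p$ of Lemma \ref{weights} satisfy $\phi(b_p)\geq\phi(\one/k)$ and $\sum_p\ab{b_p}\leq n\ab J/k$. By Lemma \ref{smoothing} they all equal $\one/k$, and therefore $N_\gamma=ke_\gamma$ for every $\gamma$. Apply Lemma \ref{occur} with $D=mq$. Now $\sum_p\ab{S_p}=\dim V(D,0)+o(q^n)$. Let $\lambda_0=(n-1)m/(m-1)<n$. For $\lambda_0q\leq\alpha\leq nq$, the slice $\ab a=\alpha$ of $DK(\one/k)$ is the simplex given by $a_i\leq(mq-\alpha)/(k-1)$ for all $i$, whose size is proportional to $nq-\alpha$. So, uniformly in this range,
\[
\dim V(mq,\alpha)=B(nq-\alpha)^n+o(q^n)
\]
for some $B>0$. Thus Lemma \ref{fixed} applies with $s=m$, any $\lambda\in(\lambda_0,n)$ and arbitrarily small $\eta$. Since $n-\lambda_0=1-\lambda_0/m$, we can fix $\lambda$ so that
\[
\frac{n-\eta-\lambda}{1-\lambda/m}>\frac m{m+1}
\]
for all small $\eta$. Let $F$ and $f=f_0f_1$ be given by the lemma.

Suppose that an irreducible factor $X$ of $F$ divides $f$ exactly $r$ times, with $r<q$. Some derivative of $f$ of order $r$ is not divisible by $X$, so it is not in $V(mq-r,\lambda(q-r/m))$. Hence $(n-\eta)q-r<\lambda(q-r/m)$. In every case, then, $r>mq/(m+1)$, and it follows that $\deg F\leq m$.

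By \eqref{u} we have $\mu_\gamma(f)\geq(n-1-2\eta)q$, so Lemma \ref{jump}(c) gives $\sum_p\mu_p(f)\leq(n\ab J+2\eta A)q$. Thus at every joint $\mu_p(f)=nq+O_m(\eta q)$ and the jumps of $f$ are at most $q+O_m(\eta q)$. Also $\deg f_1=O_m(\eta q)$. For small $\eta$, Lemma \ref{jump}(b) shows that each $z_i$ divides the initial form of $f$ more than $\deg f_1$ times. So it divides that of $F$, and $\mu_p(F)\geq n$ for all $p$. Lemma \ref{jump}(a) now gives $k(n-\mu_\gamma(F))\leq m-\mu_\gamma(F)$, that is, $\mu_\gamma(F)\geq n-1$. Since $kA=n\ab J$, Lemma \ref{jump}(c) forces
\[
\deg F=m,\qquad\mu_p(F)=n,\qquad\mu_\gamma(F)=n-1
\]
for all $p$ and $\gamma$. By Lemma \ref{jump}(b), the initial form of $F$ at each joint is a multiple of the product of the coordinates.

Fix $\gamma$. For $z\in\gamma$ let $T_z(v)$ be the part of degree $n-1$ in $v$ of $F(z+v)$. Let $\widetilde F$ be the homogenization of $F$, and let $G(z,w)$ be the coefficient of $s^{n-1}$ in $\widetilde F(1+s,z+sw)$. Then $G$ has degree at most $k$ in $z$, and $G(z,w)=T_z(w-z)$ for $z\in\gamma$. The coefficients of $G$ as a polynomial in $w$ vanish at the $ke_\gamma$ points $z\sim\gamma$. Choose $y\in\gamma$ with $T_y\neq0$. By B\'ezout's theorem, any linear combination of these coefficients that also vanishes at $y$ vanishes on $\gamma$. Hence there is a polynomial $g$ such that
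\[
T_z(w-z)=g(z)\,T_y(w-y)\qquad\text{for }z\in\gamma .
\]
Comparing top-degree parts gives $T_z=g(z)T_y$. So $T_y$ is invariant under translation by $z-y$ whenever $g(z)\neq0$, which holds for all but finitely many $z\in\gamma$.

Now use the coordinates of a joint $p\sim\gamma$, with $\gamma=\gamma_1$. Differentiating $T_z=g(z)T_y$ along $\gamma$ at $p$ shows that $T_y(v)$ is a multiple of $v_2\cdots v_n$. This form is invariant only under translations parallel to the first axis. Therefore $\gamma$ is a line.
\end{proof}

\end{document}
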